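# Well-posedness of the Cauchy problem for Dvali–Gabadadze–Porrati gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Dvali–Gabadadze–Porrati model, the Einstein equations of a spacetime are coupled to a second set of Einstein equations on its timelike boundary, the brane. We prove local existence, geometric uniqueness and Cauchy stability for smooth solutions of the full nonlinear model, with no symmetry or smallness assumption on the data. The hypothesis is that the tensor governing the bending of the brane is hyperbolic and has the ghost-free sign. Its characteristic cone may cross the light cone. The opposite sign, which occurs on the self-accelerating branch, is allowed when the two cones are disjoint. An appendix constructs large families of admissible data.

## 1. Introduction

Let $N$ be a manifold of dimension $n\ge3$ with compact connected boundary $S$. We consider Lorentzian metrics $g$ on a neighborhood of $\{0\}\times N$ in $[0,\infty)\times N$ for which the level sets of the first coordinate $t$ are spacelike and the boundary $\Sigma\subset[0,\infty)\times S$ is timelike. The interior is the *bulk* and $\Sigma$ is the *brane*. Let $\nu$ be the outward unit normal of $\Sigma$, $\gamma$ its induced metric, $K=\frac12\mathcal L_\nu g|_{T\Sigma}$, and $H=\operatorname{tr}_\gamma K$. The brane carries scalar fields $\Phi:\Sigma\to\mathbb R^d$ with a smooth potential $\sigma$ and stress tensor
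$$\mathcal T=d\Phi\otimes d\Phi-\big(\tfrac12|d\Phi|_\gamma^2+\sigma(\Phi)\big)\gamma .$$
We allow $d=0$, in which case $\sigma$ is a constant tension. The equations of Dvali, Gabadadze and Porrati (DGP) [7] are
$$G(g)+\Lambda g=0\quad\text{in the bulk},\tag{1.1}$$
$$J:=\ell\,G(\gamma)+K-H\gamma-\mathcal T=0,\qquad \mathcal M:=\Box_\gamma\Phi-\sigma'(\Phi)=0\quad\text{on }\Sigma.\tag{1.2}$$
Here $G$ is the Einstein tensor, $\Lambda\in\mathbb R$, and $\ell>0$ is the crossover length. The physical case is $n=4$. As is customary, the two sides of the brane have been identified, so that it is a boundary.

The boundary condition (1.2) has the same order as (1.1), and the two together imply a further equation. Put $m=\frac1{(n-2)\ell}$ and
$$\mathcal G:=\tfrac12(H^2-|K|_\gamma^2)+m\big((n-1)H+\operatorname{tr}_\gamma\mathcal T\big)+\Lambda .$$
For every pair $(g,\Phi)$, the Gauss and Codazzi equations give
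$$G(g)(\nu,\nu)+\Lambda=\mathcal G+m\operatorname{tr}_\gamma J,\qquad G(g)(\nu,\cdot)|_{T\Sigma}=\operatorname{div}J+\mathcal M\cdot d\Phi .\tag{1.3}$$
Solutions therefore satisfy $\mathcal G=0$. This is a fully nonlinear equation for the position of the brane, with principal symbol
$$Z^{ab}=\frac{\partial\mathcal G}{\partial K_{ab}}=\big(H+(n-1)m\big)\gamma^{ab}-K^{ab}.\tag{1.4}$$

We call $Z$ *positively hyperbolic* if $Z(dt,dt)<0$ and there is a future unit timelike vector field $T$, tangent to $\Sigma$, such that $Z$ is positive definite on the covectors annihilating $T$. Our hypothesis is one of the following open conditions.

* **(A)** $Z$ is positively hyperbolic.
* **(B)** $-Z$ is positively hyperbolic, and $Z(\xi,\xi)\neq0$ for every nonzero $\gamma$-null covector $\xi$.

Condition (A) says that bending the brane costs positive energy, that is, the bending mode is not a ghost. It allows this mode to travel faster than light in some or all directions.

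The *initial data* are the first and second fundamental forms $(\bar g,\bar k)$ of $\{0\}\times N$, the hyperbolic angle at which $\Sigma$ meets this slice, and the Cauchy data of $\Phi$ on $S\subset\Sigma$. A smooth field is called *flat* if it vanishes to infinite order at $t=0$. A *formal solution* is a smooth pair $(g,\Phi)$ for which $G(g)+\Lambda g$, $J$ and $\mathcal M$ are flat. Data are *compatible* if some formal solution induces them. This encodes the constraint equations and the corner conditions of all orders, and it is necessary for a smooth solution to exist. By Lemma 4.1, whether (A) or (B) holds along $S$ depends only on the data.

**Theorem 1.1.** *Let smooth compatible data satisfy (A) or (B) along $S$. Then (1.1)–(1.2) has a smooth solution with these data on a neighborhood of $\{0\}\times N$. Any two such solutions are related, near $\{0\}\times N$, by a diffeomorphism fixing $\{0\}\times N$ pointwise.*

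To state continuous dependence, let $z\geq0$ be a collar coordinate on $N$ with $S=\{z=0\}$. A region
$$M=\{0\le t\le t_0,\ \ 0\le z\le z_0(1-t/t_1)\},\qquad t_0<t_1,$$
is a *slab* for $g$ if its slanted side and the level sets of $t$ are spacelike, and the level sets of $z$ are timelike. Every metric as above has slabs. Away from the brane, continuous dependence is classical.

**Theorem 1.2.** *Let $(g,\Phi)$ be a solution on a slab $M$, satisfying (A) or (B) on $\Sigma\cap M$. Suppose a sequence of compatible data converges in $C^\infty$ on $M\cap\{t=0\}$ to the data of $(g,\Phi)$. Then all but finitely many of them have solutions on the whole of $M$, and these can be chosen to converge to $(g,\Phi)$ in $C^\infty$.*

**Remark 1.3.** A hyperplane in Minkowski space has $Z=(n-1)m\gamma^{-1}$, so (A) holds for all nearby data. Next let $n=4$, and consider a spatially flat Friedmann brane with Hubble rate $\mathsf h>0$ in a locally Minkowskian bulk. The temporal and spatial eigenvalues of $\frac{2\ell}3Z$ are
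$$1\pm2\ell\mathsf h,\qquad 1\pm2\ell\mathsf h\Big(1+\frac{\dot{\mathsf h}}{3\mathsf h^2}\Big),$$
with the upper sign on the normal branch and the lower sign on the self-accelerating branch. The second eigenvalue is the parameter $\beta$ of [12]. Condition (A) holds when both are positive. Condition (B) holds when both are negative and $\dot{\mathsf h}\ne0$. Appendix A gives inhomogeneous compatible data of both kinds.

**Remark 1.4.** We work in $C^\infty$ and make no claim about optimal regularity. We also do not treat the case in which $Z$ has the ghost sign and its cone meets the light cone. This case includes the exactly de Sitter self-accelerating vacuum. Remark 2.5 shows that the underlying linear problem can then be ill-posed.

### 1.1. Earlier works

The two cosmological branches were found by Deffayet [5]. Luty, Porrati and Rattazzi [15] and Nicolis and Rattazzi [17] isolated the bending mode and found the ghost on the self-accelerating branch. In their decoupling limit the model reduces to a scalar equation on Minkowski space whose symbol corresponds to (1.4). Superluminal propagation for that equation is discussed in [1], and loss of hyperbolicity was observed numerically in [3]. Linear scalar perturbations of Friedmann branes were cast as a well-posed problem in [6]. The theorems of Kovács and Reall [11] cover weakly coupled Horndeski and Lovelock theories, in which there is no brane. We know of no earlier well-posedness theorem for the nonlinear system (1.1)–(1.2) without symmetry.

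The initial boundary value problem for (1.1) was solved with gauge-dependent boundary data in [9, 13, 14]. Fournodavlos and Smulevici [8] treated umbilic boundaries, which correspond to $\ell=0$ and $d=0$.

The closest work is that of An and Anderson [2], who prescribe $\gamma$ and assume that $H\gamma-K$ is Lorentzian up to sign. We take three ideas from them: separating off a normal displacement of the boundary, reading the Gauss equation as a hyperbolic equation for it, and using the Nash–Moser theorem. Their theorem does not give ours. Here $\gamma$ is an unknown driven by $K$, and recovering $K$ from $\gamma$ loses derivatives. Their hypothesis also fails at the flat brane.

### 1.2. Main ideas for the estimates and the construction

We start from an observation of Miao, Shahshahani and Wu [16] on relativistic liquids. They study a wave equation with the boundary condition $(D_V^2+\frac a2\nabla_n)\Theta=f$. The energy flux $\nabla_n\Theta\,D_V\Theta$ is never estimated. The boundary equation turns it into the derivative of a boundary energy, which is positive by the Taylor sign condition. Multipliers transversal to the boundary then show that the other boundary terms are of lower order.

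We find this structure inside the linearized DGP equations. Write a perturbation as $h+\mathcal L_Yg$ and put $\phi=g(Y,\nu)$. Following the flat-space computation of [15], we remove a conformal change proportional to $\phi$ from the brane metric and adapt the gauge on the brane. Most unknowns then obey wave equations both in the bulk and on the brane, and transversal multipliers control them.

The remaining components $h(\nu,\cdot)$ form a one-form $A$. Let $F=dA$, $q=A|_{T\Sigma}$ and $\alpha=d\phi+q$. To leading order $A$ is a Maxwell potential, and on the brane
$$F(\nu,\cdot)=-2Z\alpha,\qquad \operatorname{div}(Z\alpha)=0 .$$
The first equation is of Neumann type, so estimating the two separately loses derivatives. However, the Maxwell flux equals $-2Z(\alpha,i_Td\alpha)$, and the second equation turns this into the derivative of a boundary energy. Condition (A) plays the part of the Taylor sign condition. Under (B) the boundary energy has the wrong sign, and we use the separation of the two cones instead.

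To pass from $F$ to all first derivatives of $A$, we impose the wave gauge at the brane in a dissipative form. The resulting linear system has estimates without loss. Derivatives are lost in the passage to and from this system, and the Nash–Moser theorem absorbs that loss.

### 1.3. Notation and conventions

On a slab, $\nu,\gamma,K$ refer to all level sets of $z$. We extend $T$ as a future unit timelike field tangent to them, and put $L=T+\nu$. The symbol $\partial$ denotes arbitrary derivatives. The symbols $D$ and $\operatorname{div}$ denote the covariant derivative and divergence of $\gamma$, so $D$ includes time derivatives. We write $\Box_Z=Z^{ab}D_aD_b$.

An expression such as $O(\partial u,A)$ is a linear combination, with smooth coefficients, of the listed quantities and their lower order versions (here $\partial u$, $u$ and $A$). Operators act on tensors through any fixed connection, since the choice affects only such terms.

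Let $M^t,\Sigma^t$ be the parts of $M,\Sigma$ up to time $t$, and let $N_t,S_t$ be their slices at time $t$. We use the following norms.

* $\|a\|_k$ and $|a|_k$ are the norms of $H^k(M^t)$ and $H^k(\Sigma^t)$.
* $\|a\|_{k,N_t}=\|\partial^{\le k}a\|_{L^2(N_t)}$ and $|a|_{k,S_t}=\|D^{\le k}a\|_{L^2(S_t)}$.
* $\langle a\rangle_k=\|a\|_{k,N_t}+|\partial^{\le k}a|_0$.
* $|R|_{k+1/2}$ is the infimum of $\|\tilde R\|_{k+1}$ over flat extensions $\tilde R$ of a flat field $R$ on $\Sigma$.

For flat fields we have, uniformly in $t$,
$$\langle a\rangle_k\lesssim\|a\|_{k+1},\qquad |R|_k\lesssim|R|_{k+1/2}\lesssim|R|_{k+1},\qquad |R|_{k,S_t}\lesssim|R|_{k+1}.$$

## 2. A Priori Estimates

In this section $M$ is a slab for an arbitrary metric $g$, and $Z$ is any symmetric tensor on $\Sigma$ satisfying (A) or (B). The unknown is $U=(u,A)$. Here $u=(u',\phi)$ consists of a collection $u'$ of tensors and a function $\phi$, and $A$ is a one-form. Set
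$$F=dA,\qquad C=\nabla^\mu A_\mu,\qquad q=A|_{T\Sigma},\qquad\alpha=d\phi|_{T\Sigma}+q,\qquad E=F(T,\cdot)|_{T\Sigma}=i_Td\alpha .$$
We study the system
$$\Box_gU=O(\partial U)+f_1\quad\text{in }M,\tag{2.1a}$$
with the following conditions on $\Sigma$:
$$\Box_\gamma u'=O(\partial u,A,\operatorname{div}q)+f_2,\tag{2.1b}$$
$$\operatorname{div}(Z\alpha)=O(\partial u,A)+f_3,\tag{2.1c}$$
$$A(L)=f_4,\tag{2.1d}$$
$$F(\nu,\cdot)+CT^\flat+\epsilon E+2sZ\alpha=O(U)+O(\partial u)\,T^\flat+f_5 .\tag{2.1e}$$
The case of interest is $\epsilon=0$, $s=1$. The two parameters serve in the existence proof. Put
$$\mathcal N_k=\|U\|_k+|u|_k,\qquad \mathcal D_k=\|f_1\|_k+|f_2|_k+|f_3|_k+|f_4|_{k+1}+|f_5|_{k+1/2},$$
and let $c_k$ be one plus the $C^k$ norm of all the coefficients.

**Proposition 2.1.** *Assume either (A), $s=1$ and $0\le\epsilon\le1$, or (B), $\epsilon=0$ and $|s|\le1$. Then flat solutions of (2.1) satisfy, at $t=t_0$ and for each $k\ge2$,*
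$$\mathcal N_{k+1}+\sqrt\epsilon\,|E|_k\lesssim_k\mathcal D_k+c_{k+2}\mathcal D_2 .\tag{2.2}$$
*The constants are uniform in $\epsilon$ and $s$, and under changes of the coefficients that are small in one fixed $C^r$ norm. In $\mathcal D_k$, the term $|f_5|_{k+1/2}$ may be replaced by $\epsilon^{-1/2}|f_5|_k$ if $\epsilon>0$, and by $|f_5|_k+|\Box_Zf_5|_{k-3/2}$ in case (B).*

### 2.1. Energy identities

We first recall the classical results on the Dirichlet problem, the Sommerfeld problem, and the wave equation on $\Sigma$. See [19] and [13].

**Lemma 2.2.** *Let $a$ be a flat section of a vector bundle, let $k\ge1$, and let $\Box'$ be $\Box_\gamma$ or $\Box_Z$. Then*
$$\langle a\rangle_k\lesssim\|\Box_ga\|_{k-1}+|a|_k,\tag{2.3}$$
$$\langle a\rangle_k\lesssim\|\Box_ga\|_{k-1}+|La|_{k-1},\tag{2.4}$$
$$|a|_{k,S_t}\lesssim|\Box'a|_{k-1}.\tag{2.5}$$
*Each of the three corresponding problems has a flat solution for arbitrary flat data.*

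The estimates (2.3) and (2.4) come from the multipliers $T-\delta\nu$ and $T+\delta\nu$ with $0<\delta<1$. No condition is needed on the slanted side, which is a spacelike future boundary. The next lemma is the central estimate.

**Lemma 2.3.** *Let $Z$ be positively hyperbolic or identically zero, and let $0\le\epsilon\le1$. Suppose $A,\phi,R,\rho$ are flat and*
$$F(\nu,\cdot)+CT^\flat+\epsilon E+2Z\alpha=R+\rho T^\flat\quad\text{on }\Sigma.\tag{2.6}$$
*Then*
$$\|A\|_{1,N_t}+|Z\alpha|_{0,S_t}+|\operatorname{div}q|_0+\sqrt\epsilon|E|_0\lesssim\mathcal R,$$
*where*
$$\mathcal R=\|\Box_gA\|_0+\|A\|_1+|A(L)|_1+|\operatorname{div}(Z\alpha)|_0+|Z\alpha|_0+|R|_{1/2}+|\rho|_0 .$$
*If $\epsilon>0$, any summand of $R$ may be measured in $\epsilon^{-1/2}|\cdot|_0$ instead of $|\cdot|_{1/2}$.*

*Proof.* **Step 1: the bulk current.** Write $F_{T\lambda}=T^\kappa F_{\kappa\lambda}$ and define
$$\mathcal J_\mu=F_{\mu\lambda}F_T{}^\lambda-\tfrac14F_{\kappa\lambda}F^{\kappa\lambda}T_\mu+CF_{T\mu}-\tfrac12C^2T_\mu .$$
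Since $dF=0$, we have, up to terms quadratic in $(F,C)$,
$$\nabla^\mu\mathcal J_\mu=(\nabla^\mu F_{\mu\lambda}+\nabla_\lambda C)(F_T{}^\lambda-CT^\lambda).$$
The first factor is $\Box_gA+O(\partial A)$. Hence the integral of $|\nabla^\mu\mathcal J_\mu|$ over $M^t$ is $\lesssim\mathcal R^2$.

In any orthonormal frame $T,e_1,\dots,e_n$,
$$2\mathcal J(T)=\sum_jF(T,e_j)^2+\sum_{i<j}F(e_i,e_j)^2+C^2,\qquad \mathcal J(e_1)=\sum_{j>1}F(e_1,e_j)F(T,e_j)+CF(T,e_1).$$
Thus $|\mathcal J(e_1)|\le\mathcal J(T)$. It follows that $\mathcal J$, evaluated on any future timelike vector, is positive definite in $(F,C)$. By the divergence theorem, a positive multiple of $\|(F,C)\|_{0,N_t}^2$ is at most $\int_{\Sigma^t}\mathcal J(\nu)$ plus a multiple of $\mathcal R^2$.

**Step 2: the flux.** We have $\mathcal J(\nu)=\gamma^{-1}(F(\nu,\cdot),E)-CF(\nu,T)$ and $E(T)=0$. Evaluating (2.6) on $T$ gives
$$F(\nu,T)=C-\rho',\qquad \rho':=\rho-R(T)+2Z(\alpha,T^\flat),\qquad|\rho'|_0\lesssim\mathcal R.\tag{2.7}$$
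Therefore
$$\mathcal J(\nu)=-C^2-\epsilon\gamma^{-1}(E,E)+C\rho'-2Z(\alpha,E)+\gamma^{-1}(R,E).\tag{2.8}$$
The form $\gamma^{-1}(E,E)$ is positive definite because $E(T)=0$. Also $C\rho'\le\frac12C^2+\frac12\rho'^2$.

For the fourth term in (2.8), consider the vector field $j=2\alpha(T)Z\alpha-Z(\alpha,\alpha)T$ on $\Sigma$. Since $E_a=T^b(D_b\alpha_a-D_a\alpha_b)$, we have, up to terms quadratic in $\alpha$,
$$-2Z(\alpha,E)=\operatorname{div}j-2\alpha(T)\operatorname{div}(Z\alpha).$$
Write $\alpha=\alpha_0\,dt+\alpha'$ with $\alpha'(T)=0$. Then
$$dt(j)=dt(T)\big(\alpha_0^2Z(dt,dt)-Z(\alpha',\alpha')\big),$$
which is negative definite when $Z$ is positively hyperbolic. In that case $Z$ is invertible, and the fourth term contributes a negative quantity comparable to $-|Z\alpha|^2_{0,S_t}$, up to an error $\lesssim\mathcal R^2$. If $Z=0$, the term is absent.

The last term in (2.8) is a sum of terms $R\,Da$, with $a$ a component of $A$, and of lower order terms. Extend $R$ and cut it off near $z=0$. Then
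$$\int_{\Sigma^t}R\,Da=-\int_{M^t}(\partial_zR\,Da+R\,D\partial_za).$$
Integrating by parts in $D$ bounds this by $|R|_{1/2}(\|A\|_1+\|A\|_{1,N_t})$. If $\epsilon>0$, we may instead use Cauchy–Schwarz and the second term in (2.8). Altogether,
$$\|(F,C)\|_{0,N_t}+|Z\alpha|_{0,S_t}+|C|_0+\sqrt\epsilon|E|_0\lesssim\mathcal R':=\big(\mathcal R^2+\mathcal R\|A\|_{1,N_t}\big)^{1/2}.\tag{2.9}$$

**Step 3: the potential.** By (2.3), $\langle A(L)\rangle_1\lesssim\mathcal R$. Moreover,
$$L(A(T))=F(\nu,T)+T(A(L))+O(A).\tag{2.10}$$
By (2.7), (2.9) and (2.4), we obtain $\langle A(T)\rangle_1+\langle A(\nu)\rangle_1\lesssim\mathcal R'$. This bounds
$$\operatorname{div}q=C-\nu(A(\nu))+O(A)\tag{2.11}$$
in $|\cdot|_0$. It also bounds, in $L^2(N_t)$, the two derivatives
$$\nabla_TA=F(T,\cdot)+d(A(T))+O(A),\qquad\nabla_\nu A=F(\nu,\cdot)+d(A(\nu))+O(A).\tag{2.12}$$

Now let $e_i$ be a local orthonormal frame of $\{T,\nu\}^\perp$, and put $a_i=A(e_i)$. The vectors $\bar e_i=e_i-\frac{dt(e_i)}{dt(T)}T$ form a frame on the closed manifolds where $t$ and $z$ are constant. Up to terms already bounded,
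$$\bar e_ia_j-\bar e_ja_i=F(e_i,e_j),\qquad \sum_i\bar e_ia_i=C .$$
This is an elliptic div–curl system. Integrating its $H^1$ estimate in $z$ gives $\|A\|_{1,N_t}\lesssim\mathcal R'$. Hence $\mathcal R'\lesssim\mathcal R$. ∎

### 2.2. The lowest order estimate

**Lemma 2.4.** *Under the hypotheses of Proposition 2.1, let $k_0=0$ in case (A) and $k_0=2$ in case (B). Then for $t\le t_0$,*
$$\|U\|_{k_0+1,N_t}+|u|_{k_0+1,S_t}+\sqrt\epsilon|E|_{k_0}\lesssim\mathcal N_{k_0+1}+\mathcal D_{k_0}.\tag{2.13}$$
*The alternative norms for $f_5$ may be used.*

*Proof.* We call a quantity *bounded* if it is $\lesssim$ the right side of (2.13). In both cases $\langle u\rangle_{k_0+1}$ is bounded, by (2.3). So every term $O(\partial u,A)$ is bounded in $|\cdot|_{k_0}$.

In case (A), Lemma 2.3 bounds $\|A\|_{1,N_t}$, $|\alpha|_{0,S_t}$, $|\operatorname{div}q|_0$ and $\sqrt\epsilon|E|_0$. Then $d\phi=\alpha-q$ is bounded in $L^2(S_t)$ by the trace inequality on $N_t$. Finally, (2.5) and (2.1b) bound $|u'|_{1,S_t}$.

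In case (B), extend $Z$ to the level sets of $z$ by a smooth family of linear isometries between their tangent bundles. It remains nonzero on nonzero null covectors. We will estimate $\Box_\gamma$ and $\Box_Z$ of the unknowns separately.

**Step 1: $\Box_\gamma A$.** Let $\beta=F(\nu,\cdot)+CT^\flat$. By (2.1a), $\|\Box_g\beta\|_1$ and $\|\Box_gC\|_1$ are bounded. By (2.1e), so is $|\beta|_2$. Hence $\langle\beta\rangle_2$ is bounded, by (2.3). The $\nu$-component of the identity $\nabla^\mu F_{\mu\lambda}+\nabla_\lambda C=\Box_gA_\lambda+O(\partial A)$ reads
$$LC=\operatorname{div}\beta+O(\partial U,f_1).$$
By (2.4), $\langle C\rangle_2$ is bounded, and therefore so is $\langle F(\nu,\cdot)\rangle_2$.

Next, (2.3) bounds $\langle A(L)\rangle_3$. Then (2.10) and (2.4) bound $\langle A(T)\rangle_3$ and $\langle A(\nu)\rangle_3$. We conclude from (2.11), (2.12) and (2.1a) that
$$|\operatorname{div}q|_2,\qquad\langle\nabla_\nu A\rangle_2,\qquad\langle\Box_\gamma A\rangle_1\quad\text{are bounded}.\tag{2.14}$$

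**Step 2: $\Box_ZA$.** Equation (2.1c) gives $\Box_Z\phi=O(\partial U)+f_3$. Consequently
$$\Box_Z(Z\alpha)=O(\partial^2U,Df_3),\tag{2.15}$$
and this is bounded in $|\cdot|_{1/2}$. Apply $\Box_Z$ to (2.1a), (2.1d) and (2.1e). The one-form $\Box_ZA$ then satisfies (2.6) without the term $2Z\alpha$, and with
$$R=O(\partial^2U,Df_3)+\Box_Zf_5,\qquad\rho=O(\partial^3u).$$
Also $\|\Box_g\Box_ZA\|_0$ and $|(\Box_ZA)(L)|_1$ are bounded. The case $Z=0$ of Lemma 2.3 now bounds $\|\Box_ZA\|_{1,N_t}$.

**Step 3: ellipticity.** On each manifold where $t$ and $z$ are constant, every field $a$ satisfies, in $L^2$ norms,
$$\|D^3a\|\lesssim\|D^{\le1}\Box_\gamma a\|+\|D^{\le1}\Box_Za\|+\|D^{\le2}a\|.\tag{2.16}$$
To see this, regard $(\Box_\gamma a,\partial_t\Box_\gamma a,\Box_Za,\partial_t\Box_Za)$ as a system of spatial operators acting on $(a,\partial_ta,\partial_t^2a,\partial_t^3a)$. Its Douglis–Nirenberg symbol is the Sylvester matrix of $\gamma^{-1}(\xi,\xi)$ and $Z(\xi,\xi)$, viewed as polynomials in $\xi_t$. For nonzero spatial frequency, the first polynomial has two real roots, at which the second does not vanish. So the symbol is invertible, which gives (2.16).

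Steps 1 and 2 and (2.16) bound $\|A\|_{3,N_t}$. Then (2.1c) bounds $|\Box_Z\phi|_{1,S_t}$. Applying $\Box_\gamma$ to (2.1c) and using (2.14), we find that $|\Box_Z\Box_\gamma\phi|_0$ is bounded. So is $|\Box_\gamma\phi|_{1,S_t}$, by (2.5), and (2.16) then bounds $|\phi|_{3,S_t}$. Finally, (2.1b), (2.14) and (2.5) bound $|u'|_{3,S_t}$. The source $f_5$ entered only through $|f_5|_2+|\Box_Zf_5|_{1/2}$. ∎

### 2.3. Proof of Proposition 2.1

Lemma 2.4 and Gronwall's inequality give $\mathcal N_0\lesssim\mathcal D_2$. Fix finitely many vector fields, independent of $z$, that span $T\Sigma$. Let $D^I$ be a product of at most $k-k_0$ derivatives along them. Then $D^IU$ solves (2.1), with sources $D^If_i$ plus commutators. The commutators have the following orders.

* In (2.1a): at most $|I|+1$ in $U$.
* In (2.1b) and (2.1c): at most $|I|+1$ in tangential derivatives of $u$, and otherwise at most $|I|$ in $U$.
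* In (2.1d): at most $|I|-1$ in $A$.
* In (2.1e): at most $|I|$ in $U$.

By the Leibniz rule and the trace inequalities, their $\mathcal D_{k_0}$ norm is $\lesssim_k\mathcal N_{k+1}(t)+\mathcal Q$, where
$$\mathcal Q=\sum_{j=1}^{k+1}c_{j+1}\mathcal N_{k+1-j}(t_0).$$
The level sets of $z$ are not characteristic, so (2.1a) can be solved for $\partial_z^2U$. Induction on the number of $z$-derivatives gives
$$\mathcal N_{k+1}(t)\lesssim_k\sum_I\big(\|D^IU\|_{k_0+1}+|D^Iu|_{k_0+1}\big)+\mathcal D_k+\mathcal Q .$$

Apply (2.13) to each $D^IU$, square, sum, and use Gronwall's inequality. We obtain $\mathcal N_{k+1}+\sqrt\epsilon|E|_k\lesssim_k\mathcal D_k+\mathcal Q$ at $t=t_0$. By interpolation,
$$c_{j+1}\mathcal N_{k+1-j}\lesssim_k(c_1\mathcal N_{k+1})^{1-\frac j{k+1}}(c_{k+2}\mathcal N_0)^{\frac j{k+1}} .$$
Since $j\geq1$, Young's inequality lets us absorb the first factor, and (2.2) follows. The proof is the same with the alternative norms for $f_5$. In case (B) one uses $|[\Box_Z,D^I]f_5|_{1/2}\lesssim|f_5|_k$, with a constant that may depend on higher norms of the coefficients. That version is needed only for fixed coefficients, and only its uniformity in $s$ is asserted. ∎

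**Remark 2.5.** The condition on the cones in (B) cannot simply be dropped. Take the Minkowski half-space $z\ge0$, no lower order terms, $\epsilon=0$, $s=1$, and
$$(Z^a{}_b)=\operatorname{diag}(-1,-1-\delta,-1+\delta,-1,\dots,-1),\qquad0<\delta<1 .$$
Consider modes $e^{i\xi\cdot x-\mu z}$ with $\xi=(\xi_0,\lambda,\lambda,0,\dots,0)$, $\xi_0^2=2\lambda^2-\mu^2$, $A(\nu)=0$ and $\gamma^{-1}(\xi,q)=0$. The homogeneous equations (2.1c) and (2.1e) reduce to $(\mu+2Z)q=-2i\phi Z\xi$. This is consistent with $\gamma^{-1}(\xi,q)=0$ when
$$\mu\big((\mu-2)^2-4\delta^2\big)=-4\delta^2\lambda^2 .$$
A change $(A,\phi)\mapsto(A+da,\phi-a)$, with $a$ a multiple of the same mode, arranges (2.1d). For large $\lambda$ there is a root $\mu\sim(2\delta\lambda)^{2/3}e^{i\pi/3}$. The corresponding mode decays in $z$ and, for one choice of $\xi_0$, grows in time at a rate comparable to $\lambda^{1/3}$.

## 3. The Linear Theory

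### 3.1. Existence for the model system

**Lemma 3.1.** *Let $U=(u,a_1,a_2)$. Consider the system $\Box_gU=O(\partial U)+f$ in $M$, with the boundary conditions*
$$\Box'u=O(\partial U)+f',\qquad La_1=O(\partial u,U)+f'',\qquad La_2=O(\partial u,\partial a_1,U)+f''',$$
*where $\Box'$ acts on each component of $u$ as $\Box_\gamma$ or $\Box_Z$. For flat sources there is exactly one flat solution. The unknown $a_2$ may be absent.*

*Proof.* We iterate. Insert the previous iterate in the terms $O(\partial U)$ and in the undifferentiated terms. Then use Lemma 2.2 to solve successively for $u|_\Sigma$, $u$, $a_1$ and $a_2$.

Let $d_i(t)$ be the supremum over $[0,t]$ of $\langle\cdot\rangle_k^2$ for the difference of the iterates $i+1$ and $i$. By (2.5), the next difference satisfies $|u|_{k,S_t}^2\lesssim d_i(t)$, and so $|u|_k^2\lesssim\int_0^td_i$. The bulk sources in $\|\cdot\|_{k-1}^2$ and the undifferentiated boundary terms in $|\cdot|_{k-1}^2$ obey the same bound. By (2.3) and (2.4), $d_{i+1}(t)\lesssim_k\int_0^td_i$. The iteration therefore converges for every $k$, and the same inequality gives uniqueness. ∎

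**Proposition 3.2.** *Assume (A) or (B). For flat sources, (2.1) with $\epsilon=0$ and $s=1$ has exactly one flat solution.*

*Proof.* Uniqueness follows from (2.2). Assume (A), and first take $\epsilon=1$. With $e_i$ and $a_i$ as in Step 3 of Lemma 2.3,
$$F(\nu,e_i)+E(e_i)=La_i-e_i(A(L))+O(A),$$
$$F(\nu,T)-C=L(A(T-\nu))-\sum_ie_ia_i+O(A).$$
This is a triangular set of Sommerfeld conditions of the kind introduced in [14]. For flat fields, (2.1d) is equivalent to $\Box_\gamma(A(L))=\Box_\gamma f_4$. So Lemma 3.1 applies, its three unknowns being $(u,A(L))$, $A|_{\{T,\nu\}^\perp}$ and $A(T-\nu)$.

Next write (2.1) as $\mathcal S_\epsilon U=(f_1,\dots,f_5)$, and fix a large $k$. Let $\mathcal Y$ be the completion of the flat sources in $\mathcal D_k$, with $|f_5|_k$ in place of $|f_5|_{k+1/2}$. Let $\mathcal X$ be the completion of the flat unknowns in $\mathcal N_{k+1}+|E|_k+\|\mathcal S_1U\|_{\mathcal Y}$.

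The operators $\mathcal S_\epsilon:\mathcal X\to\mathcal Y$ are bounded and affine in $\epsilon$. By Proposition 2.1 they are uniformly bounded below on each interval $[\epsilon_0,1]$ with $\epsilon_0>0$. The range of $\mathcal S_1$ is closed and dense, so the method of continuity shows that all of them are onto.

For smooth flat sources, the solutions obtained for different large $k$ coincide, because the proof of Lemma 2.4 uses only finitely many derivatives. Thus there is a smooth flat solution for each $\epsilon>0$. Since (2.2) is uniform in $\epsilon$, a subsequence converges in $C^\infty$ as $\epsilon\to0$.

Now assume (B). For $s=-1$ the system is of the type just solved, with $-Z$ in place of $Z$. Repeat the continuity argument in $s\in[-1,1]$, measuring $f_5$ by $|f_5|_k+|\Box_Zf_5|_{k-3/2}$ and omitting $|E|_k$ from the norm of $\mathcal X$. The perturbation is bounded, since (2.15) gives
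$$|Z\alpha|_k+|\Box_Z(Z\alpha)|_{k-3/2}\lesssim\mathcal N_{k+1}+|f_3|_k .$$
Hence the system is solvable at $s=1$. ∎

### 3.2. The reduced equations

Fix a pair $b_0=(g_0,\Phi_0)$ on a slab $M$ whose tensor (1.4) satisfies (A) or (B). Let $\vartheta$ be the one-form $T^\flat$ of $g_0$ on the level sets of $z$. For $g$ near $g_0$, define $T$ by
$$T^\flat=\big(-\gamma^{-1}(\vartheta,\vartheta)\big)^{-1/2}\vartheta.\tag{3.1}$$
Then (A) or (B) continues to hold with this $T$. Given a reference metric $\mathring g$ near $g_0$, let
$$W^\lambda=g^{\mu\kappa}\big(\Gamma(g)-\Gamma(\mathring g)\big)^\lambda_{\mu\kappa},\qquad V^c=\gamma^{ab}\big(\Gamma(\gamma)-\Gamma(\mathring\gamma)\big)^c_{ab}.$$
Put $w=W^\flat|_{T\Sigma}$ and $W_\nu=g(W,\nu)$. Both $V$ and $w$ are defined on every level set of $z$. The reduced system is $\mathcal P(g,\Phi):=(B_0,B_1,B_2,\mathcal G,\mathcal M)=0$, where
$$\begin{aligned}
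B_0&=\operatorname{Ric}(g)-\tfrac{2\Lambda}{n-1}g-\tfrac12\mathcal L_Wg&&\text{in }M,\\
B_1&=J-\tfrac1{n-2}(\operatorname{tr}_\gamma J)\gamma-\tfrac\ell2\mathcal L_V\gamma&&\text{on }\Sigma,\\
B_2&=w-V^\flat+W_\nu T^\flat&&\text{on }\Sigma.
\end{aligned}$$
Explicitly,
$$B_1=\ell\big(\operatorname{Ric}(\gamma)-\tfrac12\mathcal L_V\gamma\big)+K+\frac{H}{n-2}\gamma-\mathcal T+\frac{\operatorname{tr}_\gamma\mathcal T}{n-2}\gamma.\tag{3.2}$$

### 3.3. The linearized equations

In the next proposition $(g,\Phi)$ need not satisfy any equation.

**Proposition 3.3.** *For $(\mathring g,g,\Phi)$ in a neighborhood of $(g_0,g_0,\Phi_0)$, the derivative $\mathcal P'(g,\Phi)$ is a bijection from flat perturbations to flat sources. Its inverse is continuous in all arguments. There is an $r$ such that the solution with source $f$ satisfies, for all $k$,*
$$\|(\dot g,\dot\Phi)\|_{C^k}\lesssim_k\|f\|_{C^{k+r}}+\big(1+\|(\mathring g,g,\Phi)\|_{C^{k+r}}\big)\|f\|_{C^r}.\tag{3.3}$$

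*Proof.* **Step 1: new unknowns.** Write
$$\dot g=h+\mathcal L_Yg,\qquad Y=X+\phi\nu,\qquad\dot\Phi=\chi+X\Phi,$$
where $X$ is tangent to the level sets of $z$. Let $p$ and $q$ be the restrictions of $h$ and $h(\nu,\cdot)$ to these level sets, and let $\Theta=h(\nu,\nu)$. Define
$$\tilde p=p+2\phi(K+m\gamma),\qquad\psi=\tfrac12\Theta+(H+nm)\phi-g(W,Y)+\gamma(V,X),\qquad A=q+\psi\nu^\flat .$$
The map $(h,Y)\mapsto(\tilde p,X,\phi,A)$ is a pointwise linear isomorphism. Extend $\chi$ to the bulk as the flat solution of $\Box_g\chi=0$. Set $u'=(\tilde p,X,\chi)$, and use the notation of Section 2.

The vector field $W$ is natural in the pair $(g,\mathring\nabla)$, where $\mathring\nabla$ is the connection of $\mathring g$. Hence
$$W'(\mathcal L_Yg)=\mathcal L_YW+Q_gY,\qquad Q_gY:=g^{\mu\kappa}(\mathcal L_Y\mathring\nabla)_{\mu\kappa}=\Box_gY+O(\partial Y).$$
In the same way $V'(\mathcal L_X\gamma)=\mathcal L_XV+Q_\gamma X$, with $Q_\gamma X=\Box_\gamma X+O(DX)$. We fix the splitting of $\dot g$ by requiring
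$$Q_gY=0\ \text{ in }M,\qquad \ell\,Q_\gamma X+\alpha^\sharp=0\ \text{ and }\ A(L)=0\ \text{ on }\Sigma.\tag{3.4}$$
We claim that (3.4) and the equation $\mathcal P'(\dot g,\dot\Phi)=f$ together form a system (2.1) with $\epsilon=0$ and $s=1$.

**Step 2: the bulk.** Since $Q_gY=0$, we have $B_0'(\mathcal L_Yg)=\mathcal L_YB_0$. Therefore
$$\dot B_0=-\tfrac12\Box_gh+O(\partial h,\partial Y).$$
Together with $Q_gY=0$ and $\Box_g\chi=0$, this is (2.1a).

**Step 3: the wave equations on the brane.** The variation formulas for a hypersurface give
$$\dot\gamma=\mathcal L_X\gamma+p+2\phi K=\mathcal L_X\gamma+\tilde p-2m\phi\gamma,$$
$$\dot K_{ab}=(\mathcal L_XK)_{ab}+\tfrac12\nabla_\nu p_{ab}-D_{(a}q_{b)}-D_aD_b\phi+O(h,\phi)=-D_{(a}\alpha_{b)}+O(\partial u,A).$$
Put $\omega=\operatorname{div}\tilde p-\frac12d\operatorname{tr}_\gamma\tilde p$. The term $-2m\phi\gamma$ contributes $\ell^{-1}D\phi+O(\phi)$ to $\dot V$. So by (3.4),
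$$\dot V=\mathcal L_XV+\omega^\sharp-\ell^{-1}q^\sharp+O(u).\tag{3.5}$$
Modulo $O(\partial u,A)$, the terms in (3.2) have the following variations:
$$\begin{aligned}
\ell\operatorname{Ric}(\gamma):&\quad-\tfrac\ell2\Box_\gamma\tilde p_{ab}+\ell D_{(a}\omega_{b)}+D_aD_b\phi+\tfrac1{n-2}(\Box_\gamma\phi)\gamma_{ab},\\
-\tfrac\ell2\mathcal L_V\gamma:&\quad-\ell D_{(a}\omega_{b)}+D_{(a}q_{b)},\\
K+\tfrac H{n-2}\gamma:&\quad-D_aD_b\phi-D_{(a}q_{b)}-\tfrac1{n-2}(\Box_\gamma\phi+\operatorname{div}q)\gamma_{ab}.
\end{aligned}$$
In each line, the contributions of $X$ combine into the Lie derivative of the background quantity, which is $O(DX)$. The variation of $\mathcal T$ is $O(Du)$. Adding the three lines gives
$$\dot B_1=-\tfrac\ell2\Box_\gamma\tilde p+O(\partial u,A,\operatorname{div}q).$$
By covariance, $\dot{\mathcal M}=\Box_\gamma\chi+O(Du)$. These two formulas and the second condition in (3.4) give (2.1b). By (1.4),
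$$\dot{\mathcal G}=-\operatorname{div}(Z\alpha)+O(\partial u,A),$$
which gives (2.1c). The last condition in (3.4) is (2.1d).

**Step 4: the condition on $B_2$.** By Cartan's formula, $\mathcal L_YW^\flat=d(g(W,Y))+O(Y)$. Hence
$$(W^\flat)^\cdot_\lambda=\nabla^\mu h_{\mu\lambda}-\tfrac12\nabla_\lambda\operatorname{tr}_gh+\nabla_\lambda(g(W,Y))+O(U).\tag{3.6}$$
The tangential part of (3.6) is
$$\dot w=\nabla_\nu q+\operatorname{div}p-\tfrac12d(\operatorname{tr}_\gamma p+\Theta)+d(g(W,Y))+O(U).$$
The definitions of $\tilde p$ and $Z$ give
$$\operatorname{div}p-\tfrac12d\operatorname{tr}_\gamma p=\omega+2Z\,d\phi-(H+nm)\,d\phi+O(\phi).$$
Equation (3.5) gives $(V^\flat)^\cdot=\omega+d(\gamma(V,X))+O(U)$. On subtracting, $\omega$ cancels and the gradients combine into $d\psi$:
$$\dot w-(V^\flat)^\cdot=\nabla_\nu q-d\psi+2Z\,d\phi+O(U)=F(\nu,\cdot)+2Z\alpha+O(U).$$
The normal part of (3.6), with $\dot\nu=O(h,\partial Y)$, gives
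$$(W_\nu)^\cdot=\tfrac12\nu(\Theta-\operatorname{tr}_\gamma p)+\operatorname{div}q+O(\partial u,A)=C+O(\partial u,A).$$
By (3.1), the variation of $T^\flat$ is $O(\partial u)T^\flat$. Therefore
$$\dot B_2=F(\nu,\cdot)+CT^\flat+2Z\alpha+O(U)+O(\partial u)T^\flat .$$
This is (2.1e), and the claim is proved.

**Step 5: conclusion.** Proposition 3.2 provides a flat $U$, and hence a flat solution $(\dot g,\dot\Phi)$. All coefficients above are smooth functions of finitely many derivatives of $(\mathring g,g,\Phi)$, so (2.2) implies (3.3). Applying (2.2) to differences gives continuity.

For injectivity, it suffices to show that every flat $\dot g$ has a flat splitting satisfying (3.4). Substitute $h=\dot g-\mathcal L_Yg$. Then
$$q=\dot g(\nu,\cdot)|_{T\Sigma}-d\phi|_{T\Sigma}+O(\partial X,\phi),\qquad\psi=\tfrac12\dot g(\nu,\nu)-\nu\phi+O(Y).$$
The boundary conditions in (3.4) become
$$\Box_\gamma X=O(\partial Y,\dot g),\qquad L\phi=O(\partial X,\phi,\dot g).$$
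Lemma 3.1, with $u=X$ and $a_1=\phi$, gives $Y$. ∎

## 4. The Iteration: Proofs of Theorems 1.1 and 1.2

### 4.1. Formal solutions and propagation of the gauge

**Lemma 4.1.** *Let $b$ be a formal solution with $Z(dt,dt)\ne0$ on $S$.*

1. *Any formal solution with the same data agrees with $b$ to infinite order at $t=0$, after a diffeomorphism that preserves $\Sigma$ and fixes $\{0\}\times N$ pointwise.*
2. *Suppose $b$ is defined on a slab $M$, and a sequence of compatible data converges to the data of $b$ on $M\cap\{t=0\}$. Then all but finitely many of these data have formal solutions $b_j$ on $M$, with $b_j\to b$ in $C^\infty$.*

*Proof.* Extend the metric smoothly past $t=0$ and past $\Sigma$. In Gaussian coordinates based on $\{t=0\}$ it has the form $-d\tau^2+\bar g_\tau$. The spatial components of $\operatorname{Ric}=\frac{2\Lambda}{n-1}g$ express $\partial_\tau^2\bar g_\tau$ through terms with fewer $\tau$-derivatives. So $(\bar g,\bar k)$ determines the Taylor series of the metric along $N$.

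The brane is a graph $z=\zeta(\tau,y)$ with $y\in S$. Here $\zeta(0,\cdot)=0$, and the angle determines $\partial_\tau\zeta(0,\cdot)$. The derivative $\partial_\tau^2\zeta$ enters $K$ only through a nonzero multiple of $d\tau\otimes d\tau$. Since $H^2-|K|_\gamma^2$ vanishes on tensors of rank one, $\mathcal G$ is affine in $\partial_\tau^2\zeta$. The slope is a nonzero multiple of $Z(d\tau,d\tau)$, and on $S$ it is determined by the data.

Thus $\mathcal G=\mathcal M=0$ can be solved for $\partial_\tau^2(\zeta,\Phi)$. By (1.3), these equations hold to infinite order. They therefore determine the Taylor series of $\zeta$ and $\Phi$. Every coefficient found in this way depends continuously on the data.

For (1), identify the two Gaussian charts. The resulting map $\Psi$ matches the two formal solutions to infinite order, and $z\circ\Psi|_\Sigma$ is flat. Extend this function with a cutoff in $z$ and subtract it from $z\circ\Psi$. The corrected map preserves $\Sigma$ and has the same Taylor series.

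For (2), the map from smooth fields to their Taylor series at $\tau=0$ is a continuous surjection of Fréchet spaces, by Borel's lemma. It is therefore open. So in the Gaussian chart of $b$ there are $(g_j,\zeta_j,\Phi_j)\to(g,\zeta,\Phi)$ with the Taylor series determined by the $j$-th data, and with differences supported near $\tau=0$. Pull them back by $z\mapsto z+\theta(z)(\zeta_j-\zeta)$, where $\theta$ is a cutoff equal to one near the brane. The resulting pairs $b_j$ converge to $b$. They are formal solutions because their data are compatible and their Taylor series are the ones those data force. ∎

**Lemma 4.2.** *Suppose $g-\mathring g$ is flat and $\mathcal P(g,\Phi)=0$ on $M^t$. Then $W=0$ on $M^t$, $V=0$ on $\Sigma^t$, and (1.1)–(1.2) hold there.*

*Proof.* The fields $W$ and $V$ are flat. The equations $B_0=0$ and $B_1=0$ say that
$$G(g)+\Lambda g=\tfrac12\big(\mathcal L_Wg-(\nabla^\mu W_\mu)g\big),\qquad J=\tfrac\ell2\big(\mathcal L_V\gamma-(\operatorname{div}V)\gamma\big).$$
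The Bianchi identity gives $\Box_gW=O(\partial W)$. The second identity in (1.3), with $\mathcal M=0$, gives $\Box_\gamma V=O(\partial W,DV)$. The first identity in (1.3), with $\mathcal G=0$, gives
$$\nu(W_\nu)-\operatorname{div}w=-\operatorname{div}V+O(W).$$
Since $B_2=0$, we have $V^\flat=w+W_\nu T^\flat$ on $\Sigma$. The last equation therefore becomes $L(W_\nu)=O(W)$. Thus $u=w+W_\nu T^\flat$ and $a_1=W_\nu$ solve a homogeneous system as in Lemma 3.1, and they vanish. ∎

### 4.2. Proofs of the theorems

We use the Nash–Moser theorem in the following form [10, Theorems II.3.1.1 and III.1.1.1].

> Let $P$ be a smooth tame map from an open subset of a tame Fréchet space into a tame Fréchet space. Suppose $P'(x)$ is bijective for every $x$, and $(x,y)\mapsto P'(x)^{-1}y$ is continuous and tame. Then $P$ is locally invertible, and its local inverses are smooth and tame.

Let $b_0$ and $M$ be as in Section 3.2. The spaces of smooth tensor fields on $M$ and on $\Sigma$ are tame. Indeed, Seeley extension across the faces makes them tame direct summands of spaces of sections over closed manifolds. The subspaces of flat fields are tame as well. They are the images of the tame projection which takes a field extended to negative times and subtracts the Seeley extension of its restriction to $t\le0$.

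For a smooth pair $b$ near $b_0$, let $\mathcal P_b$ be the reduced operator whose reference metric is the metric of $b$. For small flat $x$, the difference
$$P_b(x)=\mathcal P_b(b+x)-\mathcal P_b(b)$$
is flat. The map $(b,x)\mapsto(b,P_b(x))$ is built from nonlinear differential operators and restrictions to $\Sigma$, so it is smooth and tame. Its derivative is triangular, and Proposition 3.3 provides a continuous tame inverse. Hence
$$(b,x)\mapsto(b,P_b(x))\ \text{ is a diffeomorphism between neighborhoods of }(b_0,0).\tag{4.1}$$
If $b$ is a formal solution, then $\mathcal P_b(b)$ is flat. This follows from (1.3), since $W=V=0$ for $g=\mathring g$.

Let $\theta$ be a smooth function equal to one on $[0,1]$ and to zero on $[2,\infty)$, and put $\theta_\delta=\theta(t/\delta)$. For every flat field $y$, we have $\theta_\delta y\to0$ in $C^\infty$ as $\delta\to0$.

*Proof of Theorem 1.1.* **Existence.** Let $b_0$ be a formal solution with the given data. Choose a slab so small that (A) or (B) holds on its brane. For small $\delta$, (4.1) gives a flat $x$ with
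$$P_{b_0}(x)=-\theta_\delta\,\mathcal P_{b_0}(b_0).$$
Then $b_0+x$ solves the reduced system on $M^\delta$. By Lemma 4.2, it solves (1.1)–(1.2) there.

Near $\{0\}\times(N\setminus S)$, the classical theory [4] gives a locally unique solution of $B_0=0$ with the Cauchy data of $g_0$ and with $g_0$ as reference metric. It satisfies $W=0$, because the constraints hold. By local uniqueness, the two solutions agree near $t=0$ on their overlap. After shrinking the neighborhoods, they define a solution near all of $\{0\}\times N$.

**Uniqueness.** Let $b_0=(g_0,\Phi_0)$ and $b_1=(g_1,\Phi_1)$ be two solutions with the same data. By Lemma 4.1, we may assume that $b_1-b_0$ is flat. We first put $b_1$ in the gauge defined by $g_0$.

Solve the wave map equation from $(\Sigma,\gamma_1)$ to $(\Sigma,\gamma_0)$ with the Cauchy data of the identity. Then solve the wave map equation from $g_1$ to a smooth extension of $g_0$, again with the Cauchy data of the identity, using the first map as Dirichlet data. Both are classical semilinear problems. The identity solves them to infinite order at $t=0$, so the corner conditions hold. The resulting map $\Psi$ is smooth, agrees with the identity to infinite order, and is a diffeomorphism near $t=0$ that preserves $\Sigma$.

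Replace $b_1$ by $\Psi_*b_1$. The wave map equations say that $W=0$ and $V|_\Sigma=0$ for this new $b_1$, with reference metric $g_0$. Thus $x=b_1-b_0$ is flat, and both pairs solve the reduced system. Away from the brane they agree near $t=0$, by classical uniqueness.

On a small slab, $y=P_{b_0}(\theta_\delta x)$ vanishes for $t\le\delta$ and tends to zero with $\delta$. For small $\delta$, (4.1) shows that $x_\lambda=P_{b_0}^{-1}(\lambda y)$, $0\le\lambda\le1$, is a smooth path from $0$ to $\theta_\delta x$. It satisfies
$$P_{b_0}'(x_\lambda)\,\partial_\lambda x_\lambda=y .$$
The injectivity in Proposition 3.3, applied on the slab $M^\delta$, gives $\partial_\lambda x_\lambda=0$ there. Hence $x=0$ on $M^\delta$. ∎

*Proof of Theorem 1.2.* Let $b_0$ be the given solution, and let $b_j\to b_0$ be as in Lemma 4.1. The fields $\mathcal P_{b_j}(b_j)$ are flat and converge to $\mathcal P_{b_0}(b_0)=0$. By (4.1), for large $j$ there are flat $x_j\to0$ with $P_{b_j}(x_j)=-\mathcal P_{b_j}(b_j)$. The pairs $b_j+x_j$ have the required data and converge to $b_0$. By Lemma 4.2, they solve (1.1)–(1.2) on $M$. ∎

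## Appendix A. Compatible initial data

**Proposition A.1.** *Let $\gamma$ be a Lorentzian metric on $[0,1]\times S$ for which $\{0\}\times S$ is spacelike with nowhere vanishing mean curvature, and let $\Phi$ be smooth. Define $K$ by $J=0$, and suppose $\mathcal G$ and $\mathcal M$ are flat. Then there are compatible data on a collar of $S$ whose formal solution induces $(\gamma,K,\Phi)$ to infinite order along $S$.*

*Proof.* By Borel's lemma, there is a metric $g=dz^2+\gamma_z$ with $\gamma_0=\gamma$ and $\partial_z\gamma_z|_{z=0}=-2K$, for which the tangential components of $\operatorname{Ric}-\frac{2\Lambda}{n-1}g$ vanish to infinite order at $z=0$. By (1.3), $(G(g)+\Lambda g)(\nu,\cdot)$ is flat on $z=0$. The Bianchi identity then shows that $G(g)+\Lambda g$ vanishes to infinite order at $S=\{t=z=0\}$.

The data $(\bar g,\bar k')$ induced on the slice $t=cz^2$ therefore satisfy the constraints to infinite order at $S$. We correct $\bar k'$ by the method of Rácz [18].

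Let $e$ be the unit normal of the level sets of $z$ in the slice. Decompose a symmetric tensor $\bar k$ into $a=\bar k(e,e)$, the tangential part $\eta$ of $\bar k(e,\cdot)$, the tangential trace $\kappa$, and the tangential trace-free part. For $\bar k'$ on $S$, the function $\kappa$ is the given mean curvature, while $a$ is affine in $c$ with nonzero slope. Choose $c$ so that $a\kappa<0$ on $S$.

Keep $\bar g$ and the trace-free part fixed. The Hamiltonian constraint prescribes $2a\kappa+\frac{n-2}{n-1}\kappa^2-2|\eta|^2$, and so determines $a$. Up to undifferentiated terms, and with operators on the level sets, the momentum constraint becomes
$$e\kappa=\operatorname{div}\eta,\qquad\nabla_e\eta=\kappa^{-1}\big(d|\eta|^2-a\,d\kappa\big).$$
For $\xi\ne0$, the symbol of the right side has rank two. Its nonzero eigenvalues solve
$$\lambda^2-2\kappa^{-1}(\eta\cdot\xi)\lambda+\kappa^{-1}a|\xi|^2=0,$$
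so they are real and of opposite signs. The symbol is thus diagonalizable with real eigenvalues of constant multiplicity, and the system is symmetrizable hyperbolic in $z$. It has a smooth solution for small $z$ with the values of $\bar k'$ on $S$ [20, Chapter 16].

The resulting $(\bar g,\bar k)$ satisfies the constraints exactly, and $\bar k-\bar k'$ vanishes to infinite order at $S$. In Gaussian coordinates based on the slice, Borel's lemma and the Bianchi identity give a metric with these data that solves (1.1) to infinite order along the slice. It has the same Taylor series as $g$ at $S$. So (1.2) also holds to infinite order there. ∎

The hypotheses are easy to meet. Start from a solution on a torus as in Remark 1.3 satisfying (A) or (B), and make arbitrary small smooth perturbations of $\gamma$ and of the Cauchy data of $\Phi$. Then replace $\gamma$ by $e^{2\varpi}\gamma$, with $\varpi=\partial_t\varpi=0$ at $t=0$.

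This changes the tensor $K$ defined by $J=0$ by $m^{-1}D^2\varpi$, up to lower order terms. Since $Z(dt,dt)\neq0$, the equations $\mathcal G=\mathcal M=0$ determine the Taylor series of $(\varpi,\Phi)$ recursively, as in Lemma 4.1. Conditions (A) and (B) persist because they are open. Thus the perturbation of the conformal class of the brane may be chosen freely, and it need not be symmetric or analytic.
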